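\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\M}{\mathsf M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sharp mean-field bounds for the Potts model]{Sharp error bounds and the exact range of the mean-field approximation for the Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

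\begin{abstract}
Let $\Delta$ be the error of the naive mean-field approximation to the log partition function of the $q$-state Potts model with a signed coupling matrix $A$ on $n$ sites. Basak and Mukherjee showed that $\Delta=o(n)$ when $\tr A^2=o(n)$, and Augeri obtained the rate $\sqrt{n\tr A^2}$ for the Ising model. We prove that $\Delta=O\big(\tr A^2\log(e+n/\tr A^2)\big)$ at every temperature and external field, and that this order is attained. We also prove that $\Delta=o(n)$ whenever the empirical spectral distribution of $A$ tends to $\delta_0$, however large the outlying eigenvalues are. Under the regularity condition of Basak and Mukherjee this criterion is also necessary. Finally, adding the Onsager term to the mean-field functional replaces $\tr A^2$ by $\tr|A|^3$ in the error bound. As applications we characterize the graph sequences on which the mean-field prediction is correct, and we find the $1/d$ correction to the ferromagnetic free energy on hypercubes and high-dimensional tori.
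\end{abstract}

\maketitle

\section{Introduction}

Fix $q\ge2$. A Potts model on $n$ sites is specified by a real symmetric $n\times n$ matrix $A$ with zero diagonal, a real symmetric $q\times q$ matrix $J$, and an external field $h=(h_{ir})\in\R^{nq}$. We encode color $r$ by the basis vector $e_r\in\R^q$, so that the configuration space is $\cX:=\{e_1,\dots,e_q\}^n\subset\R^{nq}$. With $W:=A\otimes J$, the Hamiltonian and the log partition function are
\[
H(x):=\tfrac12\ip{x}{Wx}+\ip hx=\frac12\sum_{i,j}A_{ij}\ip{x_i}{Jx_j}+\ip hx,\qquad \Phi:=\log\sum_{x\in\cX}e^{H(x)} .
\]
The usual Potts model on a graph of average degree $d$ has $J=\beta I$ and $A$ equal to the adjacency matrix divided by $d$. The case $q=2$ is the Ising model. Since $\Phi$ can rarely be computed, one wants to know when, and how accurately, it is given by the mean-field approximation. This paper answers both questions in terms of the spectrum of $A$.

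\subsection{Mean-field method}
The convex hull of $\cX$ is $\cP([q])^n$, and each of its points $m=(m_1,\dots,m_n)$ is the mean of a unique product measure $\xi_m$ on $\cX$. Write $\Ent$ for Shannon entropy. Restricting the Gibbs variational principle $\Phi=\max_\nu\{\E_\nu H+\Ent(\nu)\}$ to product measures gives
\[
\Delta:=\Phi-\max_{m\in\cP([q])^n}\M(m)\ge0,\qquad\text{where}\quad \M(m):=H(m)+\Ent(\xi_m).
\]
For a sequence of matrices $A_n$ we write $\Delta_n$ for this error. Building on \cite{CD}, Basak and Mukherjee \cite[Theorem 1.1]{BM} proved that $\Delta_n=o(n)$ if $\tr A_n^2=o(n)$ and, for some constant $K$,
\begin{equation}\label{eq:reg}
\sup_{u\in[0,1]^n}\sum_{i}|(A_nu)_i|\le Kn .
\end{equation}
They conjectured \cite[Remark 4.1]{BM} that $\tr A_n^2=o(n)$ can be relaxed to $\tr A_n^2=O(n)$ together with
\begin{equation}\label{eq:esd}
\frac1n\sum_{i=1}^n\delta_{\lambda_i(A_n)}\longrightarrow\delta_0\quad\text{weakly},
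\end{equation}
where the $\lambda_i$ are the eigenvalues.

Quantitative bounds followed. For the Ising model, the estimates of \cite{Eld18,JKM} were improved to $O((n^2\tr A^2)^{1/3})$ by Jain, Koehler and Risteski \cite{JKR}, and then to $O(\sqrt{n\tr A^2})$ by Augeri \cite{Aug21}. On a graph of average degree $d$ the last bound is $O(n/\sqrt d)$. Augeri \cite{Aug20} also proved the conjecture above for the Ising model. Eldan \cite{Eld20} bounded $\Delta$, for general spins, by a log-determinant involving the covariance of the Gibbs measure. In terms of the spectrum alone, his bound is of order
\begin{equation}\label{eq:eldan}
\max\Big\{\sum_i\log(1+b_i|\lambda_i|):\ b_i\ge0,\ \sum_ib_i\le n\Big\},
\end{equation}
which yields the conjecture for every $q$. As far as we know, the bounds of \cite{Aug21} and \cite{Eld20} are the best general ones, and neither implies the other.

Errors of order $\tr A^2$ have been obtained under additional structure. Deb and Mukherjee \cite{DM} treat ferromagnetic Ising models on nearly regular graphs. At zero field and critical or low temperature they assume a spectral gap, and at criticality they have an extra term $\log n$. Lacker, Mukherjee and Yeung \cite{LMY} treat strongly log-concave models; see also \cite{LDM} for high-temperature models with random fields. In the other direction, \cite{JKM,JKR} give examples where $\tr A^2$ and $\Delta$ are both of order $n$.

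\subsection{Statement of main theorems}
Let $\|\cdot\|$ be the operator norm, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A$. Put $\theta:=1/(8\max\{1,\|J\|\})$ and
\[
N:=\#\{i:|\lambda_i|>\theta\},\qquad \alpha_p:=\sum_{|\lambda_i|\le\theta}|\lambda_i|^p,\qquad \omega_p:=\sum_{|\lambda_i|>\theta}|\lambda_i|^p .
\]
Define
\[
\psi(t):=t\log(e+n/t),\qquad\psi(0):=0 .
\]
This function is increasing, and $t\le\psi(t)\le\psi(at)\le a\psi(t)$ for $a\ge1$. Unless stated otherwise, $C$ denotes a finite constant depending only on $q$ and $J$, whose value may change from line to line. In particular $C$ does not depend on $n$, $A$ or $h$.

\begin{thm}\label{thm:main}
For all $n$, $A$ and $h$,
\begin{equation}\label{eq:main}
\Delta\le C\big[\psi(N)+\alpha_2+\min\{\alpha_1,\omega_1\}\big].
\end{equation}
In particular,
\begin{equation}\label{eq:main2}
\Delta\le C\,\tr A^2\,\log\Big(e+\frac n{\tr A^2}\Big)\qquad\text{and}\qquad \Delta\le C\,\psi\Big(\sum_i\min\{|\lambda_i|,1\}\Big).
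\end{equation}
Hence \eqref{eq:esd} implies $\Delta_n=o(n)$, with no further assumption on $A_n$.
\end{thm}

If $\tr A^2=\varepsilon n$ with $\varepsilon$ small, the first bound in \eqref{eq:main2} replaces the error $\sqrt\varepsilon$ per site by $\varepsilon\log(1/\varepsilon)$. Proposition \ref{prop:sharp} shows that this is optimal. The right side of \eqref{eq:main} is also at most a constant multiple of \eqref{eq:eldan}. To see this, take in \eqref{eq:eldan} first $b_i=1$ for all $i$, and then $b_i=n/N$ on the $N$ large eigenvalues. Unlike \eqref{eq:eldan}, the second bound in \eqref{eq:main2} ignores the size of the large eigenvalues. We note that \cite{Aug20,Aug21,Eld20} also cover continuous spins or non-quadratic Hamiltonians, which we do not consider.

\begin{remark}
In \cite{BM} the matrix $A_n$ may have a diagonal. Deleting it changes $\Phi$ and $\M$ by at most $\|J\|\sum_i|A_n(i,i)|\le\|J\|\sum_i|\lambda_i|$, and at most doubles $\sum_i|\lambda_i|$. That sum is $o(n)$ under the hypotheses of both the theorem and the conjecture of \cite{BM}. So both statements are contained in Theorem \ref{thm:main}.
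\end{remark}

The next result is a converse. Call $J$ \emph{non-degenerate} if it is not of the form $J_{rs}=a_r+a_s$. For example, $\beta I$ is non-degenerate for every $\beta\ne0$. If $J$ is degenerate, the Gibbs measure is a product measure and $\Delta=0$.

\begin{thm}\label{thm:converse}
Let $J$ be non-degenerate and let $\max_{i,r}|h_{ir}|\le K$.
\begin{enumerate}
\item[(a)] If $\max_i\sum_j|A_{ij}|\le K$, then $\Delta\ge c\tr A^2$, where $c=c(q,J,K)>0$.
\item[(b)] If the matrices $A_n$ satisfy \eqref{eq:reg}, then $\Delta_n=o(n)$ if and only if \eqref{eq:esd} holds.
\end{enumerate}
\end{thm}

Thus, under \eqref{eq:reg}, the mean-field prediction is correct either for all non-degenerate interactions and bounded fields, or for none. For bounded row sums, $\Delta$ is determined up to a logarithmic factor.

Our third result identifies the leading part of the error. For $p\in\cP([q])$ let $v(p):=\diag(p)-pp^{\top}$, and set
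\[
\mathsf T(m):=\M(m)+\frac14\sum_{i,j}A_{ij}^2\,\tr\big(Jv(m_i)Jv(m_j)\big).
\]
This is the functional of Thouless, Anderson and Palmer \cite{TAP}, in the form given by the second order of Plefka's expansion \cite{Ple}.

\begin{thm}\label{thm:tap}
For all $n$, $A$ and $h$,
\[
\Big|\Phi-\max_{m\in\cP([q])^n}\mathsf T(m)\Big|\le C\big[\psi(N)+\alpha_3+\omega_2\big]\le C\,\psi\big(\tr|A|^3\big).
\]
\end{thm}

No randomness of $A$ and no high-temperature condition is assumed here.

\subsection{Examples}
\begin{enumerate}
\item[(a)] If $A$ has rank $k$, then $\Delta\le Ck\log(e+n/k)$. This covers a bipartite model whose weight matrix has low rank and arbitrarily large entries. The rank bound in \cite{Eld20} is of order $k\log(1+n\|A\|)$.

\item[(b)] The last term of \eqref{eq:main} cannot be omitted. Take $q=2$, $J=2I$, $h=0$, $n$ even, and $A_{ij}=-\varepsilon$ for $i\ne j$, where $0<\varepsilon\le\theta$. In terms of spins $\sigma_i=\pm1$, the Hamiltonian is $\frac\varepsilon2\big(n-(\sum_i\sigma_i)^2\big)$ plus a constant, which we drop. Then $\max\M=n\log2$, and the balanced configurations give $\Delta\ge\varepsilon n/2-O(\log n)$. On the other hand $\psi(N)+\alpha_2=O(\log n+\varepsilon^2n)$.

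\item[(c)] Theorem \ref{thm:converse}(b) needs some condition like \eqref{eq:reg}. Take $J=I$, $h=0$, and a perfect matching with unit weights. Add one site, joined to all the others with weight $\gamma_n\to\infty$. Then \eqref{eq:esd} fails, but $\Delta_n\le\Phi-\max_\cX H\le\log q+nqe^{-\gamma_n}=o(n)$.
\end{enumerate}

\subsection{Proof technique}
We write $W=L+B$, where $L$ has low rank and $B$ has small norm. This splitting was used for sampling by Koehler, Lee and Risteski \cite{KLR}, who also replace the negative part of $L$ by a linear tilt.

To remove $L$, we bound each Gibbs weight by the probability of the same configuration in a model with interaction $B$ and a field shifted within the range of $L$. The price is the Shtarkov sum \cite{Sht} of this family of models. Bounding a partition function by such a sum, for product measures, is the idea of \cite{CD,Aug20,Aug21}. We estimate the sum by counting cells of a hyperplane arrangement instead of using a Euclidean net, so the norm of $L$ never enters. For independent binary spins, the corresponding estimate is a known fact about logistic regression; see \cite[Theorem 4.1]{CPZ}. Here we need it for interacting spins.

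To treat $B$, we keep the relative entropy between a measure and the product of its marginals, which the argument of \cite{Eld20} discards. This entropy cancels the first order in $B$. Following Plefka \cite{Ple}, we interpolate with the marginals held fixed. We control the remainder by a cavity identity and a covariance bound that comes from the Gaussian mixture representation of Bauerschmidt and Bodineau \cite{BB}. (Montanari and Ren \cite{MR} recently used that representation to prove locality of the free energy under a spectral condition.) The resulting expansion is two-sided. Combined with Grothendieck's theorem, it also gives the converse.

\subsection{Outline}
Section \ref{sec:appl} contains applications to graphs. Section \ref{sec:proof} derives the main theorems from three lemmas, which are proved in Section \ref{sec:aux}. The applications are proved in Section \ref{sec:pa}.

\section{Applications of the main theorems}\label{sec:appl}

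In this section $G$ is a simple graph on $n$ vertices with edge set $E\neq\emptyset$ and average degree $d=2|E|/n$, and $A$ is its adjacency matrix divided by $d$.

\subsection{General graphs}
It is shown in \cite{BM} that $d\to\infty$ suffices for the mean-field prediction. We give the rate and the exact condition.

\begin{cor}\label{cor:graph}
\begin{enumerate}
\item[(a)] For every graph, $\Delta\le Cn\log(e+d)/d$.
\item[(b)] Let $J$ be non-degenerate and let the fields be uniformly bounded. For a sequence of graphs $G_n$, we have $\Delta_n=o(n)$ if and only if the largest matching of $G_n$ has $o(n+|E_n|)$ edges.
\end{enumerate}
\end{cor}

On regular graphs, Theorem \ref{thm:converse}(a) complements part (a) with the lower bound $\Delta\ge cn/d$. The logarithm between the two is needed.

\begin{prop}\label{prop:sharp}
Let $q=2$, $J=2I$, $h=0$, and let $G$ be a disjoint union of complete graphs on $d+1$ vertices. Then $\Delta\ge cn\log(e+d)/d=c\,\psi(\tr A^2)$ for an absolute constant $c>0$.
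\end{prop}

In this example $\tr|A|^3$ is of order $n/d$, and $\mathsf T-\M=O(n/d)$. So the bound $C\psi(\tr|A|^3)$ in Theorem \ref{thm:tap} is also attained, up to a constant, as $d\to\infty$.

\subsection{Regular graphs}
Let $J=\beta I$ with $\beta\ge0$, and let $h_{ir}=h_r$ not depend on $i$. For $p\in\cP([q])$ define
\[
f(p):=\sum_r\Big(\frac\beta2p_r^2+h_rp_r-p_r\log p_r\Big),\qquad g(p):=\tr v(p)^2 .
\]
By \cite[Theorem 2.1]{BM}, $\Phi/n\to\max f$ along any sequence of regular graphs with $d\to\infty$. The next term is universal as well, provided that $\tr|A|^3$ is small enough.

\begin{thm}\label{thm:regular}
Let $G$ be $d$-regular and put $\tau:=n^{-1}\tr|A|^3$. Then
\begin{equation}\label{eq:regular}
\Big|\frac\Phi n-\max_{p\in\cP([q])}\Big\{f(p)+\frac{\beta^2}{4d}\,g(p)\Big\}\Big|\le C\tau\log(e+1/\tau).
\end{equation}
If any two distinct vertices have at most $\kappa$ common neighbors, the right side may be replaced by $C(q,\beta,\kappa)\,d^{-3/2}$. In that case, as $d\to\infty$ with $\kappa$ fixed,
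\begin{equation}\label{eq:gap}
\frac\Delta n=\frac{\beta^2}{4d}\max_{p\in\operatorname{argmax}f}g(p)+o(1/d).
\end{equation}
\end{thm}

The hypercube $\{0,1\}^d$ and the tori $(\mathbb Z/\ell\mathbb Z)^{d/2}$, $\ell\ge3$, satisfy the hypothesis with $\kappa=2$. The theorem holds at every $\beta\ge0$, including the transition points. Formal $1/d$ expansions of this kind appear in \cite{GY}. For rigorous mean-field bounds on $\mathbb Z^d$ see \cite{BC}, and for the exact free energy on locally tree-like regular graphs see \cite{DMSS}.

\section{Proof of the main theorems}\label{sec:proof}

We view $nq\times nq$ matrices as $n\times n$ arrays of $q\times q$ blocks, and write $B^\circ$ for $B$ with its diagonal blocks set to zero. Let $\|\cdot\|_p$ be the Schatten norm, so that $\|\cdot\|_2$ is the Frobenius norm, and let $|\cdot|$ be the Euclidean norm of a vector. The block diagonal part of $B$ is an average of orthogonal conjugates of $B$. Therefore
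\begin{equation}\label{eq:pinch}
\|B^\circ\|_p\le2\|B\|_p\qquad(1\le p\le\infty).
\end{equation}

For $m\in\cP([q])^n$ let $V=V(m)$ be the covariance matrix of $\xi_m$. It is block diagonal with blocks $V_i=v(m_i)$, and $0\preceq V\preceq I$. Let $m_\nu$ be the mean of $\nu\in\cP(\cX)$. If $m_\nu=m$, then $\nu$ has the same marginals as $\xi_m$. So $\Cov\nu$ has diagonal blocks $V_i$, and the relative entropy $D(\nu\|\xi_m)$ equals $\Ent(\xi_m)-\Ent(\nu)$. For a symmetric matrix $B$ define
\begin{equation}\label{eq:Gamma}
\Gamma_B(m):=\max_{\nu:\,m_\nu=m}\Big\{\tfrac12\tr(B\Cov\nu)-D(\nu\|\xi_m)\Big\}.
\end{equation}
The remarks above and the Gibbs variational principle give
\begin{equation}\label{eq:exact}
\Gamma_B=\Gamma_{B^\circ}+\tfrac12\tr(BV),\qquad \Phi=\max_m\{\M(m)+\Gamma_W(m)\}.
\end{equation}

The first lemma removes a low-rank part of the interaction.

\begin{lem}\label{lem:reduce}
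Let $W=L+B$ with $L,B$ symmetric and $\|B\|\le1$. Then
\[
\Phi\le\max_m\{\M(m)+\Gamma_B(m)\}+C(q)\,\psi(\rank L).
\]
\end{lem}

The second evaluates $\Gamma_B$ for a weak interaction.

\begin{lem}\label{lem:expand}
Let $B=B^\circ$ be symmetric with $\|B\|\le1/4$, and let $m\in\cP([q])^n$. The maximizer $\nu$ in \eqref{eq:Gamma} satisfies $\Cov\nu\preceq2I$, and
\[
\big|\Gamma_B(m)-\tfrac14\tr(BVBV)\big|\le C(q)\|B\|_3^3 .
\]
\end{lem}

The third gives lower bounds. For $S\subset[n]$, let $A_S$ be obtained from $A$ by setting the rows and columns outside $S$ to zero.

\begin{lem}\label{lem:lower}
Let $J$ be non-degenerate and $\max_{i,r}|h_{ir}|\le K$.
\begin{enumerate}
\item[(a)] Let $m$ maximize $\M$. Suppose that $\|A_S\|\le K$ and that $|(Wm)_{ir}|\le K$ for all $i\in S$, $r\in[q]$. Then $\Delta\ge c\tr A_S^2$ with $c=c(q,J,K)>0$.
\item[(b)] Suppose that $A$ satisfies \eqref{eq:reg}, and let $\delta>0$. There is a set $S$ with $|S^c|\le3\delta n$ such that $\Delta\ge c\tr A_S^2$, where $c=c(q,J,K,\delta)>0$.
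\end{enumerate}
\end{lem}

We now deduce the theorems, leaving the proofs of the lemmas to Section \ref{sec:aux}. Write $A=A'+A''$, where $A'$ is the spectral part of $A$ on $[-\theta,\theta]$. Put $B:=A'\otimes J$ and $L:=A''\otimes J$. By the choice of $\theta$ and \eqref{eq:pinch},
\[
\|B\|\le\tfrac18,\qquad\|B^\circ\|\le\tfrac14,\qquad\rank L\le qN,
\]
and for $p=1,2,3$,
\[
\|B\|_p^p+\|B^\circ\|_p^p\le C\alpha_p,\qquad\|L\|_p^p+\|L^\circ\|_p^p\le C\omega_p .
\]
Since $W=W^\circ$, we have $\tr(BV)=-\tr(LV)$, and so $|\tr(BV)|\le\min\{\|B\|_1,\|L\|_1\}$. Lemma \ref{lem:reduce} and \eqref{eq:exact} now give
\begin{equation}\label{eq:upper}
\Phi\le\max_m\{\M(m)+\Gamma_{B^\circ}(m)\}+C\big[\psi(N)+\min\{\alpha_1,\omega_1\}\big].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:expand}, $\Gamma_{B^\circ}(m)\le\frac14\|B^\circ\|_2^2+C\|B^\circ\|_3^3\le C\alpha_2$ for every $m$. With \eqref{eq:upper} this proves \eqref{eq:main}. Each of $N$, $\alpha_2$, $\omega_1$ is at most $\theta^{-2}\tr A^2$. Each of $N$, $\alpha_2$, $\alpha_1$ is at most $\theta^{-1}\sum_i\min\{|\lambda_i|,1\}$. This gives \eqref{eq:main2}. Finally, \eqref{eq:esd} is equivalent to $\sum_i\min\{|\lambda_i|,1\}=o(n)$, and $\psi(t)=o(n)$ when $t=o(n)$.
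\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
For (a), note that $\|A\|\le K$ and $|(Wm)_{ir}|\le K\|J\|$. Apply Lemma \ref{lem:lower}(a) with $S=[n]$ and a larger constant in place of $K$.

In (b), sufficiency is part of Theorem \ref{thm:main}. Suppose that \eqref{eq:esd} fails. Then for some $\varepsilon>0$ and infinitely many $n$, the matrix $A=A_n$ has at least $\varepsilon n$ singular values larger than $\varepsilon$. Take $S$ from Lemma \ref{lem:lower}(b) with $\delta=\varepsilon/12$. Then $\rank(A-A_S)\le2|S^c|\le\varepsilon n/2$. By Weyl's inequalities, $A_S$ has at least $\varepsilon n/2$ singular values larger than $\varepsilon$. Hence $\Delta_n\ge c\varepsilon^3n/2$ for these $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tap}]
We have $W=B^\circ+L^\circ$. Let $\nu$ be the maximizer for $\Gamma_{B^\circ}(m)$. Since $\Cov\nu\preceq2I$,
\[
\Gamma_W(m)\ge\Gamma_{B^\circ}(m)+\tfrac12\tr(L^\circ\Cov\nu)\ge\Gamma_{B^\circ}(m)-\|L^\circ\|_1 .
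\]
Combining this with \eqref{eq:exact} and \eqref{eq:upper},
\begin{equation}\label{eq:two}
\Big|\Phi-\max_m\{\M(m)+\Gamma_{B^\circ}(m)\}\Big|\le C[\psi(N)+\omega_1].
\end{equation}
Next, $\mathsf T=\M+\frac14\tr(WVWV)$, and
\[
|\tr(WVWV)-\tr(B^\circ VB^\circ V)|\le2\|B^\circ\|\,\|L^\circ\|_1+\|L^\circ\|_2^2\le C(\omega_1+\omega_2).
\]
By Lemma \ref{lem:expand}, it follows that $|\M+\Gamma_{B^\circ}-\mathsf T|\le C(\alpha_3+\omega_1+\omega_2)$ uniformly in $m$. Since $\omega_1\le\omega_2/\theta$, this and \eqref{eq:two} prove the first inequality. The second holds because each of $N$, $\alpha_3$, $\omega_2$ is at most $\theta^{-3}\tr|A|^3$.
\end{proof}

\section{Proof of auxiliary lemmas}\label{sec:aux}

In the proofs of Lemmas \ref{lem:shtarkov}, \ref{lem:reduce} and \ref{lem:expand}, constants depend only on $q$. We begin with the bound on the Shtarkov sum.

\begin{lem}\label{lem:shtarkov}
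Let $B$ be symmetric with $\|B\|\le1$. For $w\in\R^{nq}$, let $\pi_w$ be the probability measure on $\cX$ proportional to $\exp(\frac12\ip x{Bx}+\ip wx)$. If $\mathcal E\subset\R^{nq}$ is an affine subspace of dimension $k$, then
\[
\log\sum_{x\in\cX}\sup_{w\in\mathcal E}\pi_w(x)\le C\psi(k).
\]
\end{lem}

\begin{proof}
The sum equals $1$ if $k=0$, and it is always at most $q^n$. So we may assume $1\le k<n$. Put $u:=\lceil n/k\rceil$, so that $n/k\le u\le2n/k$. Consider the $M:=nq^2(2u^2+1)$ inequalities
\[
w_{ir}-w_{is}\ge j/u,\qquad i\in[n],\quad r,s\in[q],\quad j\in\{0,1,\dots,2u^2\}.
\]
Partition $\mathcal E$ into cells according to which of them hold. Any $k+1$ affine functions on $\mathcal E$ have a nontrivial linear combination that is constant, so they cannot realize all $2^{k+1}$ patterns. By Sauer's lemma \cite{Sau}, the number of cells is at most
\begin{equation}\label{eq:cells}
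\sum_{j\le k}\binom Mj\le(eM/k)^k\le(3eq^2u^3)^k\le e^{C\psi(k)} .
\end{equation}

Fix a cell and a point $w^*$ in it. For each site $i$ there is a color $r_i$ that maximizes $r\mapsto w_{ir}$ for every $w$ in the cell. Put $a_{ir}(w):=w_{ir_i}-w_{ir}\ge0$. The set $\mathcal C_i:=\{r:a_{ir}(w)<2u\}$ contains $r_i$ and is the same throughout the cell. Moreover, $|a_{ir}(w)-a_{ir}(w^*)|\le1/u$ for $r\in\mathcal C_i$. Let $\Omega$ be the set of configurations in which every site $i$ has a color from $\mathcal C_i$. Replacing $w$ by $-a(w)$ does not change $\pi_w$. Hence, for $w$ in the cell and $x'\in\Omega$,
\begin{equation}\label{eq:good}
\pi_w(x')\le\pi_w(x'\mid\Omega)\le e^{2n/u}\pi_{w^*}(x'\mid\Omega)\le e^{2k}\pi_{w^*}(x'\mid\Omega).
\end{equation}

Now let $x\in\cX$ have exactly $t$ sites $i$ with color outside $\mathcal C_i$. Recolor each of them with $r_i$, and call the result $x'\in\Omega$. Then $\ip w{x'-x}\ge2ut$, while
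\[
\tfrac12\big|\ip x{Bx}-\ip{x'}{Bx'}\big|\le\tfrac12|x-x'|\,|x+x'|\le\sqrt{2tn}\le k+\frac{tn}{2k}\le k+ut .
\]
With \eqref{eq:good}, this gives $\pi_w(x)\le e^{3k-ut}\pi_{w^*}(x'\mid\Omega)$ for every $w$ in the cell. For given $t$, each $x'$ arises from at most $\binom ntq^t$ configurations $x$. Therefore
\[
\sum_{x\in\cX}\ \sup_{w\in\text{cell}}\pi_w(x)\le e^{3k}(1+qe^{-u})^n\le e^{3k+qn/u}\le e^{(3+q)k}.
\]
Summing over the cells and using \eqref{eq:cells} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reduce}]
For $\nu\in\cP(\cX)$ and $w\in\R^{nq}$, let
\[
\mathcal F(\nu):=\E_\nu\big[\tfrac12\ip X{BX}+\ip hX\big]+\Ent(\nu),\qquad Z_w:=\sum_{x\in\cX}e^{\frac12\ip x{Bx}+\ip{h+w}x}.
\]
The function $\mathcal F$ is continuous and concave, and $\log Z_w=\max_\nu\{\mathcal F(\nu)+\ip w{m_\nu}\}$. By \eqref{eq:Gamma},
\[
\mathsf R:=\max_\nu\big\{\mathcal F(\nu)+\tfrac12\ip{m_\nu}{Lm_\nu}\big\}=\max_m\{\M(m)+\Gamma_B(m)\}.
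\]

Write $L=L_+-L_-$, with $L_\pm\succeq0$ the positive and negative spectral parts. Fix $x\in\cX$. Let $\nu^*$ maximize
\[
\nu\mapsto\mathcal F(\nu)+\ip{L_+x}{m_\nu}-\tfrac12\ip{m_\nu}{L_-m_\nu},
\]
let $m^*$ be its mean, and put $w:=L_+x-L_-m^*$. Note that $w$ lies in the range of $L$. For any $\nu$, compare $\nu^*$ with $(1-s)\nu^*+s\nu$. Concavity of $\mathcal F$ gives
\[
0\ge s\big[\mathcal F(\nu)-\mathcal F(\nu^*)+\ip w{m_\nu-m^*}\big]-O(s^2)\qquad\text{as }s\downarrow0 .
\]
So $\nu^*$ also maximizes $\mathcal F(\nu)+\ip w{m_\nu}$, and
\begin{equation}\label{eq:Zw}
\log Z_w=\mathcal F(\nu^*)+\ip w{m^*}\le\mathsf R-\tfrac12\ip{m^*}{Lm^*}+\ip w{m^*}.
\end{equation}
On the other hand, expanding the quadratic forms shows that
\[
\tfrac12\ip x{Lx}-\tfrac12\ip{m^*}{Lm^*}-\ip w{x-m^*}=-\tfrac12\ip{x-m^*}{(L_++L_-)(x-m^*)}\le0 .
\]
Together with \eqref{eq:Zw}, this yields $\frac12\ip x{Lx}\le\mathsf R+\ip wx-\log Z_w$. Equivalently, $e^{H(x)}\le e^{\mathsf R}\pi_{h+w}(x)$. Sum over $x$ and apply Lemma \ref{lem:shtarkov} with $\mathcal E=h+\operatorname{range}(L)$.
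\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:expand}]
\emph{Step 1: interpolation.} For $t\in[0,1]$ and $z\in\R^{nq}$, let $\nu_{t,z}$ be the probability measure proportional to
\[
\exp\big(\tfrac t2\ip{x-m}{B(x-m)}+\ip zx\big)\,\xi_m(x).
\]
The point $m$ lies in the relative interior of the convex hull of the support of $\xi_m$. The mean map of an exponential family on a finite set is onto this relative interior. So there is $z(t)$ such that $\nu_t:=\nu_{t,z(t)}$ has mean $m$. For any $\nu$ with mean $m$, the quantity $\frac t2\tr(B\Cov\nu)-D(\nu\|\xi_m)$ equals $-D(\nu\|\nu_t)$ plus a constant. Hence $\nu_t$ is the unique maximizer for $\Gamma_{tB}(m)$.

The function $t\mapsto\Gamma_{tB}(m)$ is a maximum of affine functions. It vanishes at $0$ and has $\frac12\tr(B\Cov\nu_t)$ as a subgradient at $t$. Therefore
\begin{equation}\label{eq:integral}
\Gamma_B(m)=\frac12\int_0^1\tr(B\Cov\nu_t)\,dt .
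\end{equation}

\emph{Step 2: covariance bound.} We show that $\Cov\nu_{t,z}\preceq2I$ for all $t\in[0,1]$ and all $z$, by the argument of \cite{BB}. Put $Q:=tB+\frac14I$, so that $0\preceq Q\preceq\frac12I$. Since $|x|^2=n$ on $\cX$, the measure $\nu_{t,z}$ is the law of $X$ when the pair $(X,\zeta)\in\cX\times\R^{nq}$ has density proportional to
\[
\exp\big(\ip{Q^{1/2}\zeta+z-tBm}{x}-\tfrac12|\zeta|^2\big)\,\xi_m(x).
\]
Given $\zeta$, the law of $X$ is a product measure, whose covariance $V_\zeta$ satisfies $V_\zeta\preceq I$. The density of $\zeta$ is $e^{-\mathcal U}$, where $\nabla^2\mathcal U=I-Q^{1/2}V_\zeta Q^{1/2}\succeq\frac12I$. The Brascamp--Lieb inequality \cite{BL} then gives $\Var\varphi(\zeta)\le2\E|\nabla\varphi(\zeta)|^2$ for smooth $\varphi$. For a unit vector $y$, the function $\varphi(\zeta)=\E[\ip yX\mid\zeta]$ has gradient $Q^{1/2}V_\zeta y$, of squared norm at most $\frac12$. By the law of total variance, $\Var\ip yX\le1+1=2$, as claimed.

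From now on fix $t$, let $X\sim\nu_t$, and write $\bar X:=X-m$ and $\Sigma:=\Cov\nu_t$. The Hessian of the log-Laplace transform of $\nu_t$ at $y$ is $\Cov\nu_{t,z(t)+y}\preceq2I$. So $\E e^{\ip y{\bar X}}\le e^{|y|^2}$, and consequently
\begin{equation}\label{eq:fourth}
\E\ip y{\bar X}^4\le C|y|^4\qquad\text{for all }y\in\R^{nq}.
\end{equation}

\emph{Step 3: a cavity identity.} Let $B_i$ be the $i$-th block row of $B$, a $q\times nq$ matrix. Put $b_i:=\|B_i\|_2\le\sqrt q$ and $\phi_i:=tB_i\bar X$. By \eqref{eq:fourth}, $\E|\phi_i|^4\le Cb_i^4$. Since $B=B^\circ$, the vector $\phi_i$ is a function of $(X_j)_{j\ne i}$, and
\[
\E[X_i\mid X_j,\ j\ne i]=F_i(\phi_i),
\]
where $F_i(y)$ is the probability vector proportional to $\big(m_{ir}e^{z_{ir}(t)+y_r}\big)_{r\in[q]}$.

The Jacobian of $F_i$ at $y$ is $v(F_i(y))$, so $F_i$ is $1$-Lipschitz. Since $m_i=\E F_i(\phi_i)$, we get $|F_i(0)-m_i|\le\E|\phi_i|\le Cb_i$. Also $\|v(p)-v(p')\|\le3|p-p'|$ for $p,p'\in\cP([q])$. Thus, on the segment from $0$ to $\phi_i$, the Jacobian differs from $V_i=v(m_i)$ by at most $C(b_i+|\phi_i|)$. It follows that
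\[
F_i(\phi_i)=F_i(0)+V_i\phi_i+\rho_i,\qquad|\rho_i|\le C(b_i+|\phi_i|)|\phi_i|,\qquad\E|\rho_i|^2\le Cb_i^4 .
\]

Let $R$ be the matrix with block rows $R_i:=\E[\rho_i\bar X^\top]$. By the Cauchy--Schwarz inequality and $\Sigma\preceq2I$, we have $|\E[\rho_{ir}\bar X]|^2\le2\E\rho_{ir}^2$ for each $r$. Hence $\|R_i\|_2\le Cb_i^2$. For $j\ne i$, using $\E\bar X=0$,
\[
\Sigma_{ij}=\E[F_i(\phi_i)\bar X_j^\top]=(tVB\Sigma+R)_{ij}.
\]
The diagonal blocks of $\Sigma$ are the $V_i$. Writing $U$ for the block diagonal part of $tVB\Sigma+R$, we obtain
\begin{equation}\label{eq:cavity}
\Sigma=V+tVB\Sigma+R-U,\qquad\|R_i\|_2\le Cb_i^2,\qquad\|U_{ii}\|_2\le Cb_i .
\end{equation}

\emph{Step 4: iteration.} Substitute \eqref{eq:cavity} twice into $\tr(B\Sigma)$. Since $\tr(BV)=\tr(BU)=0$, the result is
\[
\tr(B\Sigma)=t\tr(BVBV)+t^2\tr(BVBVB\Sigma)+\tr(BR)+t\tr(BVBR)-t\tr(BVBU).
\]
By H\"older's inequality for Schatten norms, $|\tr(BVBVB\Sigma)|\le2\|B\|_3^3$. The $i$-th block row of the symmetric matrix $BVB$ is $B_iVB$, which has Frobenius norm at most $b_i$. Its $i$-th diagonal block is $B_iVB_i^\top$, which has Frobenius norm at most $b_i^2$. So by \eqref{eq:cavity}, each of the last three traces is at most $C\sum_ib_i^3$ in absolute value. Finally, Jensen's inequality gives
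\[
\sum_ib_i^3\le\sqrt q\sum_{i,r}\big((B^2)_{ir,ir}\big)^{3/2}\le\sqrt q\sum_{i,r}(|B|^3)_{ir,ir}=\sqrt q\,\|B\|_3^3 .
\]
Hence $|\tr(B\Cov\nu_t)-t\tr(BVBV)|\le C\|B\|_3^3$ for all $t\in[0,1]$. The lemma now follows from \eqref{eq:integral}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
(a) As a function of $m_i$ alone, $\M$ is an affine function plus the entropy of $m_i$. So at a maximizer, $m_{ir}$ is proportional to $\exp(h_{ir}+(Wm)_{ir})$. This gives $m_{ir}\ge\eta:=e^{-4K}/q$ for $i\in S$. Let $P$ be the orthogonal projection of $\R^q$ onto the vectors with zero sum. For $i\in S$ and $y\in\R^q$,
\[
\ip y{V_iy}=\min_{a\in\R}\sum_rm_{ir}(y_r-a)^2\ge\eta|Py|^2 .
\]
Thus $V_i\succeq\eta P$, and $\tr(JV_iJV_j)\ge\eta^2\|PJP\|_2^2$ for $i,j\in S$. Non-degeneracy of $J$ means exactly that $PJP\ne0$.

Put $W_S:=A_S\otimes J$. Take a maximizer for $\Gamma_{W_S}(m)$, keep its marginal on $S$, and make the other sites independent of it and of each other, with laws $m_i$. The new measure has mean $m$, and its relative entropy with respect to $\xi_m$ is no larger. Its off-diagonal covariance blocks are unchanged within $S$ and vanish elsewhere. Therefore $\Gamma_W(m)\ge\Gamma_{W_S}(m)$. By convexity, $\Gamma_{W_S}(m)\ge t^{-1}\Gamma_{tW_S}(m)$ for $0<t\le1$. If also $tK\|J\|\le1/4$, then \eqref{eq:exact} and Lemma \ref{lem:expand} give
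\[
\Delta\ge\Gamma_W(m)\ge\frac t4\tr(W_SVW_SV)-Ct^2\|W_S\|_3^3\ge\Big(\frac t4\,\eta^2\|PJP\|_2^2-CKt^2\Big)\tr A_S^2 .
\]
Choose $t$ small, depending only on $q$, $J$ and $K$.

(b) We use Grothendieck's theorem in its factorization form \cite[Theorem 2.1]{Pis}. It states that if $|\ip y{Ay'}|\le\kappa$ for all $y,y'\in[-1,1]^n$, then there are probability vectors $p,p'$ on $[n]$ such that
\[
|\ip y{Ay'}|\le2\kappa\Big(\sum_ip_iy_i^2\Big)^{1/2}\Big(\sum_ip_i'y_i'^2\Big)^{1/2}\qquad\text{for all }y,y'\in\R^n .
\]
By \eqref{eq:reg} we may take $\kappa=2Kn$. Let $m$ maximize $\M$. Applying \eqref{eq:reg} to the vectors $(m_{js})_{j\in[n]}$, $s\in[q]$, gives $\sum_i\max_r|(Wm)_{ir}|\le q\|J\|Kn$. Let $S$ be the set of sites $i$ with
\[
p_i\le\frac1{\delta n},\qquad p_i'\le\frac1{\delta n},\qquad\max_r|(Wm)_{ir}|\le\frac{q\|J\|K}\delta .
\]
Each condition excludes at most $\delta n$ sites, and the first two imply $\|A_S\|\le4K/\delta$. Now apply part (a) with a larger constant in place of $K$.
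\end{proof}

\section{Proof of applications}\label{sec:pa}

\begin{proof}[Proof of Corollary \ref{cor:graph}]
Part (a) follows from \eqref{eq:main2}, because $\tr A^2=n/d$.

For (b), let $\mu_n$ be the size of a largest matching. By passing to subsequences, we may assume that the average degree $d_n$ either tends to infinity or is bounded by a constant $d_0$. In the first case both statements hold, by part (a) and because $\mu_n\le n$. In the second case we must show that $\Delta_n=o(n)$ if and only if $\mu_n=o(n)$.

The $2\mu_n$ endpoints of a largest matching meet every edge, so $\rank A_n\le4\mu_n$. By \eqref{eq:main2}, $\mu_n=o(n)$ implies $\Delta_n=o(n)$. Conversely, suppose that $\mu_n\ge\varepsilon n$ for infinitely many $n$. The entries of $A_n$ are nonnegative and sum to $n$, so \eqref{eq:reg} holds. Take $S$ from Lemma \ref{lem:lower}(b) with $\delta=\varepsilon/6$. At least $\varepsilon n/2$ edges of the matching lie inside $S$. Hence $\Delta_n\ge c\varepsilon n/d_0^2$ for these $n$.
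\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
The error $\Delta$ is additive over connected components, so consider one clique, of size $b=d+1$. With $y_i:=m_{i1}-m_{i2}$ we have $\ip{m_i}{Jm_j}=1+y_iy_j$. The constant $1$ does not affect $\Delta$, and we drop it. Now $\frac1{2d}\sum_{i\ne j}y_iy_j\le\frac12\sum_iy_i^2$, and the entropy of $m_i$ is at most $\log2-y_i^2/2$. Hence $\max\M=b\log2$.

Let $T$ be a sum of $b$ independent uniform signs, and let $\zeta$ be a standard Gaussian variable. Using $\log\cosh s\ge s^2/2-s^4/12$, the error for one clique is
\[
\log\E e^{(T^2-b)/(2d)}\ge\log\E e^{T^2/(2b)}-1=\log\E\big[\cosh^b(\zeta/\sqrt b)\big]-1\ge\log\int_\R\frac{e^{-s^4/(12b)}}{\sqrt{2\pi}}\,ds-1 .
\]
The last expression equals $\frac14\log b$ plus an absolute constant. There are $n/b$ cliques, so the claim holds for all $d$ larger than an absolute constant. The remaining values of $d$ are covered by Theorem \ref{thm:converse}(a).
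\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Since $A_{ij}^2=A_{ij}/d$, the interaction part of $\mathsf T(m)$ is
\[
\sum_{i,j}A_{ij}\Big[\frac\beta2\ip{m_i}{m_j}+\frac{\beta^2}{4d}\tr(V_iV_j)\Big].
\]
Apply the inequalities $2\ip{m_i}{m_j}\le|m_i|^2+|m_j|^2$ and $2\tr(V_iV_j)\le\tr V_i^2+\tr V_j^2$. The entries of $A$ are nonnegative and its rows sum to one, so
\[
\mathsf T(m)\le\sum_i\Big\{f(m_i)+\frac{\beta^2}{4d}\,g(m_i)\Big\},
\]
with equality when all the $m_i$ coincide. Thus $\max\mathsf T=n\max\{f+\beta^2g/(4d)\}$, and in the same way $\max\M=n\max f$. Theorem \ref{thm:tap} now gives \eqref{eq:regular}.

Let $c_{ij}$ be the number of common neighbors of $i$ and $j$. Then $c_{ii}=d$ and $\sum_jc_{ij}=d^2$. If $c_{ij}\le\kappa$ for $i\ne j$, then
\[
\tr A^4=d^{-4}\sum_{i,j}c_{ij}^2\le(1+\kappa)\,n/d^2 .
\]
It follows that $\alpha_3\le(\tr A^2\,\tr A^4)^{1/2}\le\sqrt{1+\kappa}\,nd^{-3/2}$ and $N+\omega_2\le C(1+\kappa)n/d^2$. So the first bound in Theorem \ref{thm:tap} is at most $C(q,\beta,\kappa)\,nd^{-3/2}$.

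Finally, $f$ and $g$ are continuous on the compact set $\cP([q])$. As $\varepsilon\downarrow0$, every limit point of maximizers of $f+\varepsilon g$ maximizes $f$. Therefore
\[
\max(f+\varepsilon g)=\max f+\varepsilon\max_{\operatorname{argmax}f}g+o(\varepsilon),
\]
which proves \eqref{eq:gap}.
\end{proof}

\end{document}
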